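# Degree-sequence bounds for the hard-core model at every fugacity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $I$ be a random independent set from the hard-core model on a graph with degrees $d_v$. We prove the conjecture of Davies and Kang that $\mathbb E|I|\ge\sum_v\lambda/(1+(d_v+1)\lambda)$ at every fugacity $\lambda>0$. This was known for $\lambda<1/\Delta$, where $\Delta$ is the maximum degree. We also prove the stronger inequality for the variance and determine the cases of equality. For triangle-free graphs we prove the conjecture of Buys, van den Heuvel and Kang on the average size of an independent set, in its precise non-asymptotic form. We obtain degree-sequence bounds at every fugacity for graphs with sparse neighbourhoods, and bounds of the right order for uniformly random independent sets in $K_r$-free graphs. The main tools are a covariance inequality that does not involve degrees and a comparison principle derived from it.

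## 1. Introduction

Let $G=(V,E)$ be a finite simple graph with $n$ vertices, degrees $d_v$ and maximum degree $\Delta$. Write $N(v)$ and $N[v]$ for the open and closed neighbourhoods of $v$. The *hard-core model* with fugacities $\lambda_v>0$ selects an independent set $I$ with probability $\prod_{v\in I}\lambda_v/Z_G$. Put $p_v=\mathbb P(v\in I)$. "Fugacity $\lambda$" means that every $\lambda_v$ equals $\lambda$, so $\lambda=1$ gives a uniformly random independent set. The Lambert function $W$ is the inverse of $xe^x$ on $[0,\infty)$, and $W(x)/x=e^{-W(x)}$ is read as $1$ at $x=0$.

### General graphs

Davies and Kang [8, Conjecture A] conjectured that for every graph and every $\lambda>0$,
$$\mathbb E|I|\ \ge\ \sum_{v}\frac{\lambda}{1+(d_v+1)\lambda}.\tag{1}$$
Letting $\lambda\to\infty$ gives the Caro–Wei theorem. Integrating gives the lower bound on $Z_G$ of Sah, Sawhney, Stoner and Zhao [17], which Lee and Seo [14] extended to several variables.

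The weaker form of (1) with every $d_v$ replaced by $\Delta$ is classical (see [8]). Davies, Sandhu and Tan [11] proved (1) for $\lambda\le3/(\Delta+1)^2$ and suggested an analogue for the variance. The best previous range is $\lambda<1/\Delta$, due to Davies, Sandhu, Seo and Tan [10]. They also showed that the local occupancy linear program cannot prove (1) for all $\lambda$. Zhang and Xu [19] proved the variance bound with every $d_v$ replaced by $\Delta$.

**Theorem 1.** *For any graph and any positive fugacities, put $L_v=\sum_{u\in N[v]}\lambda_u$. Then*
$$\mathbb E|I|\ge\sum_v\frac{\lambda_v}{1+L_v},\qquad \operatorname{Var}|I|\ge\sum_v\frac{\lambda_v}{(1+L_v)^2}.\tag{2}$$
*In each inequality, equality holds exactly when $G$ is a disjoint union of cliques. Moreover, for every real $k\ge1$,*
$$\sum_v\lambda_v\Big(\frac{p_v}{\lambda_v}\Big)^k\ge\sum_v\frac{\lambda_v}{(1+L_v)^k}.\tag{3}$$
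*In particular, (1) holds for every $\lambda>0$.*

A different multivariate form, with summand $\lambda_v/(1+(d_v+1)\lambda_v)$, is proved in [10] for $\lambda_v<1/\Delta$ and conjectured there for all fugacities. Section 4 shows that it already fails for some fugacities below $63/\Delta$.

### Locally sparse graphs

Davies, Jenssen, Perkins and Roberts [7] proved that the average size of an independent set in a triangle-free graph is at least $(1-o(1))n\log\Delta/\Delta$. They showed that random regular graphs make this asymptotically tight. Buys, van den Heuvel and Kang [1, Conjecture 12] conjectured that $\Delta$ can be replaced by the average degree. Their counting theorem gives this only up to a constant factor.

Degree-sequence bounds on $\mathbb E|I|$ in this setting were proved for $\lambda\le c/\Delta^4$ in [11] and for $\lambda<c/\Delta$ in [10]. The logarithmic gain is not yet visible in those ranges. For the partition function, Davies [4] proved degree-sequence bounds at all fugacities.

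Write $\operatorname{mad}(H)$ for the maximum average degree of a subgraph of $H$.

**Theorem 2.** *Let $b\ge0$ and suppose $\operatorname{mad}(G[N(v)])\le b$ for all $v$. For any $\lambda>0$, put $\ell=\log(1+\lambda)$ and $D_v=d_v\ell(1+b\ell)$. Then*
$$\mathbb E|I|\ge\frac{\lambda}{1+\lambda}\sum_v\frac{W(D_v)}{D_v}.\tag{4}$$
*Consequently, for fixed $b$ and $\delta\to\infty$, a uniformly random independent set satisfies*
$$\mathbb E|I|\ge(1-o(1))\sum_{v:\,d_v\ge\delta}\frac{\log d_v}{d_v},\tag{5}$$
*uniformly over all such graphs.*

The case $b=0$ is the triangle-free case. Since $1+b\ell\le(1+\lambda)^b$, Theorem 2 contains [10, Theorem 2] and removes its restriction on $\lambda$. Integrating (4) recovers the corresponding partition function bound in [4].

Buys, van den Heuvel and Kang also proposed a precise version of their conjecture. We prove it as stated there.

**Theorem 3.** *If $G$ is triangle-free with average degree $d$ and $0<\lambda\le1$, then*
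$$\frac{\mathbb E|I|}{n}\ge\frac{W(\lambda d)-W(2\lambda)}{d-2},$$
*where the right side is defined by continuity at $d=2$. In particular, the average size of an independent set is at least $(1-o(1))n\log d/d$ as $d\to\infty$.*

The Ajtai–Erdős–Komlós–Szemerédi conjecture was recently proved in [16]. Davies, Dhawan, Methuku, Nguyen and Seo [5] strengthened it: there is an absolute constant $c_0>0$ such that, for $r\ge4$, every $K_r$-free graph $H$ has independence number
$$\alpha(H)\ge\frac{c_0}{r}\sum_{v\in V(H)}\frac{\log(d_H(v)+2)}{d_H(v)+1}.\tag{6}$$
We transfer this bound from the largest independent set to the average one.

**Theorem 4.** *For $r\ge4$, a uniformly random independent set in a $K_r$-free graph satisfies*
$$\mathbb E|I|\ge\frac{c_0}{320\,r}\sum_v\frac{\log(d_v+2)}{d_v+1}.$$

Theorem 4 uses (6). The proofs of Theorems 1–3 are self-contained. None of these results improves the constant in Shearer's bound on the independence number.

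### Method

Local occupancy [6–9] controls a vertex when its neighbours have small marginals. In an irregular graph they need not. We therefore lower the fugacities, in an optimal way, until every normalized marginal is at most a threshold $\tau$.

Local occupancy bounds the free-energy cost of doing so from below, in terms of the degrees. A covariance inequality bounds the same cost from above, in terms of the original marginals. A suitable positive combination of the resulting inequalities, over all $\tau$, isolates $\mathbb E|I|$.

The covariance inequality is a multivariate relative of Ginibre's variance bound [13]. Its proof uses the Georgii–Nguyen–Zessin insertion identity (compare [12]). The local-to-global step in Lemma 6 is in the spirit of generalized convexity in optimal transport [15].

## 2. A covariance inequality

We treat two particle systems together. A configuration is a vector $\xi\in\mathbb Z_{\ge0}^V$ whose support is independent.

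- In the **closed gas** we also require $\xi_v\le1$, and we put $N^*(v)=N[v]$.
- In the **open gas** there is no further restriction, and we put $N^*(v)=N(v)$.

Given activities $z\in(0,\infty)^V$, a configuration has probability $\Xi(z)^{-1}\prod_v z_v^{\xi_v}/\xi_v!$. The closed gas is the hard-core model with fugacities $z$. In the open gas, the support of $\xi$ is a hard-core set with fugacities $e^{z_v}-1$. In either gas, the gradient and Hessian of $\log\Xi$ in the variables $\log z_v$ are the mean and covariance matrix of $\xi$.

Define
$$Y_v=\sum_{u\in N^*(v)}\xi_u,\qquad F_v=\mathbf 1\{Y_v=0\},\qquad q_v(z)=\mathbb P(Y_v=0),\qquad \pi_v(z)=\mathbb P(Y_v\le1).$$
A particle can be added at $v$ exactly when $F_v=1$. Comparing the weights of $\xi$ and $\xi+e_v$ gives, for polynomially bounded $f$,
$$\mathbb E[\xi_vf(\xi)]=z_v\,\mathbb E[F_v(\xi)f(\xi+e_v)].\tag{7}$$
In particular $\mathbb E\xi_v=z_vq_v$.

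**Lemma 5.** *In either gas, in the positive semidefinite order,*
$$\operatorname{Cov}(\xi)\succeq\operatorname{diag}(z_vq_v^2/\pi_v)\succeq\operatorname{diag}(z_vq_v^2).$$

*Proof.* Let $M_v=\xi_v-z_vF_v$. By (7),
$$\mathbb E[M_vf]=z_v\,\mathbb E\big[F_v\cdot(f(\xi+e_v)-f(\xi))\big].$$
Taking $f=1$, $f=\xi_u$ and $f=M_u$ gives
$$\mathbb EM_v=0,\qquad \mathbb E[M_v\xi_u]=\delta_{uv}z_vq_v,\qquad \mathbb E[M_uM_v]=\delta_{uv}z_vq_v+\mathbf 1\{u\in N^*(v)\}\,z_uz_v\,\mathbb E[F_uF_v].$$
Also by (7),
$$\mathbb P(Y_v=1)=\sum_{u\in N^*(v)}\mathbb E[\xi_u\mathbf 1\{Y_v=1\}]=\sum_{u\in N^*(v)}z_u\,\mathbb E[F_uF_v].$$
Let $M=\sum_vc_vM_v$. Using $2c_uc_v\le c_u^2+c_v^2$ and the symmetry of the relation $u\in N^*(v)$, we get
$$\mathbb EM^2\le\sum_vc_v^2z_v\big(q_v+\mathbb P(Y_v=1)\big)=\sum_vc_v^2z_v\pi_v.$$
For $X=\sum_v\theta_v\xi_v$, choose $c_v=\theta_vq_v/\pi_v$. Since $\operatorname{Var}(X-M)\ge0$,
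$$\operatorname{Var}X\ge2\,\mathbb E[XM]-\mathbb EM^2\ge\sum_v\theta_v^2z_vq_v^2/\pi_v.$$
The second inequality of the lemma holds because $\pi_v\le1$. ∎

## 3. A comparison principle

We use two *profiles* $(\sigma,K)$, defined for $0<y\le q\le1$. The second has a parameter $C\ge1$.
$$\begin{aligned}
&\text{(A)}&&\sigma(q)=q^2,&&K(y,q)=\log\Big(1+\frac1y-\frac1q\Big);\\
&\text{(B)}&&\sigma(q)=\frac{q}{1+C\log(1/q)},\qquad&&K(y,q)=\log\frac1y-\Big(\frac yq\Big)^C\log\frac1q.
\end{aligned}$$
Set $K(y,q)=0$ for $y>q$.

In both cases $\sigma$ is smooth and convex on $(0,1]$. For (B), this is because $\sigma'=1/u+C/u^2$, where $u=1+C\log(1/q)$ decreases in $q$. Direct calculation shows that, for $0<y\le q$,
$$0<ye^{K}\le1,\qquad -\frac{\partial K}{\partial y}=\frac{e^K}{\sigma(ye^K)}.\tag{8}$$
The function $K(\cdot,q)$ decreases from $\infty$ to $0$ on $(0,q]$.

Fix a gas, a profile, and activities $a\in(0,\infty)^V$. Throughout this section assume
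$$\operatorname{Cov}_z(\xi)\succeq\operatorname{diag}\big(z_v\,\sigma(q_v(z))\big)\qquad\text{whenever }0<z\le a.\tag{H}$$
By Lemma 5, (H) always holds for profile (A).

Let $y_v:[0,\infty)\to(0,q_v(a)]$ be the inverse function of $K(\cdot,q_v(a))$. By (8),
$$y_v(0)=q_v(a),\qquad e^xy_v(x)\in(0,1],\qquad y_v'(x)=-e^{-x}\sigma(e^xy_v(x)).\tag{9}$$
For $s\in[0,\infty)^V$, write $z_v=a_ve^{-s_v}$ and
$$\Psi(s)=\log\Xi(a)-\log\Xi(z).$$
Then $\partial_v\Psi=z_vq_v(z)$, and the Hessian of $\Psi$ is $-\operatorname{Cov}_z(\xi)$.

**Lemma 6.** *For every $s\in[0,\infty)^V$,*
$$\Psi(s)\le\sum_va_v\int_0^{s_v}y_v(x)\,dx.$$

*Proof.* Let $h(s)$ be the right side minus the left side. Put $\hat q_v=e^{s_v}y_v(s_v)$ and $c_v(x)=\sigma'(e^xy_v(x))$. Then
$$\partial_vh=z_v(\hat q_v-q_v(z)),$$
so $h(0)=0$ and $\nabla h(0)=0$. By (H), (9) and the convexity of $\sigma$,
$$\nabla^2h\succeq\operatorname{diag}\big(z_v[\sigma(q_v(z))-\sigma(\hat q_v)]\big)\succeq\operatorname{diag}\big(-c_v(s_v)\,\partial_vh\big).\tag{10}$$
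Since $c_v(s_v)$ depends only on $s_v$, the right side can be removed by reparametrizing each coordinate. Define the strictly increasing function
$$\eta_v(x)=\int_0^x\exp\Big(-\int_0^rc_v\Big)\,dr,\qquad\text{so that}\qquad \eta_v''=-c_v\eta_v'.$$
Given $s^*\ge0$, define a path from $0$ to $s^*$ by $\eta_v(s_v(t))=t\,\eta_v(s_v^*)$ for $0\le t\le1$. Differentiating twice gives $\ddot s_v=c_v(s_v)\dot s_v^2$. By (10),
$$\frac{d^2}{dt^2}h(s(t))=\dot s^{\mathsf T}(\nabla^2h)\dot s+\sum_vc_v(s_v)\,\dot s_v^2\,\partial_vh\ge0.$$
The function $h(s(t))$ and its derivative vanish at $t=0$. Hence $h(s^*)\ge0$. ∎

**Proposition 7.** *Assume (H). Let $J_v:(0,1]\to[0,\infty)$ be continuous functions with the following property. Whenever $0<z\le a$, $0<\tau\le1$, and $\mathbb E_z\xi_u\le\tau a_u$ for all $u$, we have*
$$\max\{0,\log(q_v(z)/\tau)\}\ge J_v(\tau)\qquad\text{for all }v.\tag{11}$$
*Then for every nondecreasing $f:(0,1]\to[0,\infty)$,*
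$$\sum_va_v\int_0^1f(y)K(y,q_v(a))\,dy\ \ge\ \sum_va_v\int_0^1f(y)J_v(y)\,dy.\tag{12}$$

*Proof.* For $\tau>0$ let
$$R(\tau)=\max_{s\ge0}\Big(\Psi(s)-\tau\sum_va_vs_v\Big).$$
The maximum is attained because $\Psi\le\log\Xi(a)$. The function $R$ is nonnegative, finite and convex, so it is absolutely continuous on compact subintervals of $(0,\infty)$. By Lemma 6 and the definition of $y_v$ as an inverse function,
$$R(\tau)\le\sum_va_v\int_0^\infty(y_v(x)-\tau)_+\,dx=\sum_va_v\int_\tau^1K(y,q_v(a))\,dy\qquad(0<\tau\le1).\tag{13}$$

Now let $s$ be a maximizer at $\tau\le1$. Increasing any coordinate is allowed, so
$$\mathbb E_z\xi_v=\partial_v\Psi(s)\le\tau a_v\qquad\text{for every }v.$$
Thus (11) applies. The same inequality says $e^{-s_v}q_v(z)\le\tau$. Together with $s_v\ge0$, this gives $s_v\ge J_v(\tau)$.

The number $-\sum_va_vs_v$ is a subgradient of $R$ at $\tau$. Hence $-R'(\tau)\ge\sum_va_vJ_v(\tau)$ for almost every $\tau\le1$, and
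$$R(\tau)\ge R(\tau)-R(1)\ge\sum_va_v\int_\tau^1J_v(y)\,dy.$$
With (13), this proves (12) when $f$ is the indicator of an interval with endpoints $\tau$ and $1$. The case $\tau=0$ follows by monotone convergence. For general $f$, write $f=\int_0^\infty\mathbf 1\{f>c\}\,dc$ and apply Tonelli's theorem. ∎

## 4. General graphs

*Proof of Theorem 1.* Use the closed gas, profile (A), and $a_v=\lambda_v$. Put $w_v=1/(1+L_v)$. If $\mathbb E_z\xi_u\le\tau\lambda_u$ for all $u$, then
$$q_v(z)\ge1-\mathbb E_zY_v\ge1-\tau L_v.$$
For $\tau\le w_v$ we have $K(\tau,w_v)=\log(1/\tau-L_v)$. So (11) holds with $J_v(\tau)=K(\tau,w_v)$.

Since $q_v(a)=p_v/\lambda_v$, inequality (3) follows from Proposition 7 once we find a nonnegative nondecreasing $f$ with
$$\int_0^qf(y)\log\Big(1+\frac1y-\frac1q\Big)\,dy=q^k\qquad(0<q\le1).\tag{14}$$
For $t>0$ define
$$\mathcal E(t)=\int_0^\infty\frac{e^{-tx}}{1+x}\,dx=t\int_0^\infty e^{-tx}\log(1+x)\,dx.$$
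This function is decreasing and is at least $1/(1+t)$. Set
$$f(y)=\frac{y^{k-1}}{\Gamma(k)}\int_0^\infty\frac{u^ke^{-u}}{\mathcal E(uy)}\,du=\frac1{\Gamma(k)\,y^2}\int_0^\infty\frac{t^ke^{-t/y}}{\mathcal E(t)}\,dt.$$
The first expression shows that $f$ is finite, positive and nondecreasing, because $k\ge1$. Substituting $x=1/y-1/q$ gives
$$\int_0^qy^{-2}e^{-t/y}\log\Big(1+\frac1y-\frac1q\Big)\,dy=e^{-t/q}\,\frac{\mathcal E(t)}t.$$
By Tonelli's theorem, the left side of (14) equals $\Gamma(k)^{-1}\int_0^\infty t^{k-1}e^{-t/q}\,dt=q^k$. This proves (3).

The case $k=1$ is the bound on the mean. Lemma 5 and the case $k=2$ give
$$\operatorname{Var}|I|\ge\sum_v\frac{\lambda_vq_v^2}{\pi_v}\ge\sum_v\lambda_vq_v^2\ge\sum_v\frac{\lambda_v}{(1+L_v)^2}.$$

In a clique of total fugacity $L$, the size $|I|$ is Bernoulli with mean $L/(1+L)$. So both bounds in (2) are equalities for disjoint unions of cliques. In any other graph some vertex $v$ has two nonadjacent neighbours, so $\pi_v<1$. The variance bound is then strict at the fugacities $(t\lambda_v)_v$ for every $t>0$. Integrating it against $dt/t$ over $(0,1]$ shows that the bound on the mean is also strict. ∎

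**A counterexample to the multivariate conjecture of [10].** Take three disjoint cliques of size $m$ and join the middle one completely to the other two. Give each middle vertex fugacity $21/m$ and every other vertex fugacity $2/m$. Then $\Delta=3m-1$, all fugacities are below $63/\Delta$, and $Z_G=21+3^2=30$. However,
$$\mathbb E|I|=\frac{21+4+2\cdot4}{30}=\frac{11}{10}<\frac45+\frac{21}{64}=\sum_v\frac{\lambda_v}{1+(d_v+1)\lambda_v}.$$
So the range of fugacities in [10, Theorem 1] is optimal up to a constant factor.

## 5. Sparse neighbourhoods

In this section we use the open gas. Fix $b\ge0$ and $\ell=\log(1+\lambda)$, and put
$$\beta=b\ell,\qquad C=\frac{\beta}{\log(1+\beta)},\qquad\kappa=\frac{(1+\beta)\log(1+\beta)}{\beta},$$
with $C=\kappa=1$ if $\beta=0$. Then $C\ge1$ and $C\kappa=1+b\ell$.

**Lemma 8.** *Consider the open gas on a graph $H$ with $\operatorname{mad}(H)\le b$ and activities $0<z_u\le\ell$. Let $S=\sum_uz_u$, and let $m$ be the expected number of particles. Then*
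$$S\le C\log\Xi,\qquad\log\Xi\le\kappa m.$$

*Proof.* We may assume that $H$ has a vertex. Let $m(t)$ be the expected number of particles at activities $tz$, and put $\varepsilon(t)=S/m(t)-1/t$. Since $m(t)\le tS$, we have $\varepsilon(t)\ge0$. By Lemma 5 and Cauchy–Schwarz,
$$t\,m'(t)\ge\sum_utz_u\,q_u(tz)^2\ge\frac{m(t)^2}{tS}.$$
This says that $\varepsilon$ is nonincreasing. From $q_u(tz)=1-t\sum_{w\in N_H(u)}z_w+O(t^2)$ we obtain
$$\varepsilon(0^+)=\frac2S\sum_{uw\in E(H)}z_uz_w\le\frac{2\ell}S\sum_{uw\in E(H)}\min(z_u,z_w)\le\beta.$$
For the last step, the level set $\{u:z_u>x\}$ spans at most $b/2$ edges per vertex, and we integrate over $x$ as in [4].

Thus $\varepsilon_1:=\varepsilon(1)\le\varepsilon(t)\le\beta$ for $0<t\le1$. Moreover
$$\log\Xi=\int_0^1\frac{m(t)}t\,dt=\int_0^1\frac{S\,dt}{1+t\varepsilon(t)}.$$
It follows that
$$\frac SC\le\log\Xi\le S\,\frac{\log(1+\varepsilon_1)}{\varepsilon_1}=m\,\frac{(1+\varepsilon_1)\log(1+\varepsilon_1)}{\varepsilon_1}\le\kappa m.$$
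Here the quotients are read by continuity at $0$, and we used that $(1+x)\log(1+x)/x$ is increasing. ∎

*Proof of Theorem 2.* Take $a_v=\ell$ for all $v$. The support of the open gas is then the hard-core set $I$ at fugacity $\lambda$, and
$$p_v=\frac\lambda{1+\lambda}\,q_v(a).\tag{15}$$

We first check the hypotheses of Proposition 7. Let $0<z\le a$, fix $v$, and condition on $\xi$ outside $N(v)$. What remains is the open gas on $G[U]$, where $U$ consists of the vertices of $N(v)$ with no occupied neighbour outside $N(v)$. Let $\Xi_U$ be its partition function.

The conditional probability of $Y_v=0$ is $Q=1/\Xi_U$. By Lemma 8, the conditional probability of $Y_v=1$ is $Q\sum_{u\in U}z_u\le CQ\log(1/Q)$. Since $\mathbb EQ=q_v$, Jensen's inequality and Lemma 8 give
$$\pi_v\le q_v\big(1+C\log(1/q_v)\big),\qquad \log(1/q_v)\le\mathbb E\log\Xi_U\le\kappa\,\mathbb EY_v.$$
The first inequality and Lemma 5 give (H) for profile (B). The second gives (11) with
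$$J_v(\tau)=\big(\log(1/\tau)-\kappa\ell d_v\tau\big)_+.$$

Put $u(y)=1+C\log(1/y)$ and take the positive increasing function
$$f(y)=\frac{C+1}{u(y)}+\frac C{u(y)^2}.$$
Differentiation verifies that, for $x\le1$ and $y\le q$,
$$\int_0^xf(y)\,y^C\,dy=\frac{x^{C+1}}{u(x)},\qquad K(y,q)=y^C\int_y^q\frac{u(x)}{x^{C+1}}\,dx.$$
Exchanging the order of integration gives
$$\int_0^qf(y)K(y,q)\,dy=q.\tag{16}$$
Proposition 7 therefore yields $\sum_vq_v(a)\ge\sum_v\int_0^1fJ_v$.

Fix $v$ and let $w=e^{-W(D_v)}$, so that $\log(1/w)=C\kappa\ell d_vw$. For $y\le w$,
$$J_v(y)\ge K(y,w)+\log(1/w)\,\omega(y),\qquad\text{where}\quad\omega(y)=\Big(\frac yw\Big)^C-\frac y{Cw}.$$
If $C=1$, then $\omega=0$. If $C>1$, then $\omega$ changes sign once on $(0,w)$, from negative to positive, at some point $y_0$. As $f$ is increasing,
$$\int_0^wf\omega\ge f(y_0)\int_0^w\omega=f(y_0)\,w\Big(\frac1{C+1}-\frac1{2C}\Big)\ge0.$$
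In both cases (16) gives $\int_0^1fJ_v\ge w$. Together with (15), this proves (4).

For (5), note that $\mathbb E|I|$ increases with $\lambda$, since its derivative in $\log\lambda$ is a variance. For large $\delta$ we may therefore apply (4) with $\ell=1/\log\delta$. The term of $v$ is
$$\frac{1-e^{-\ell}}{\ell(1+b\ell)}\cdot\frac{W(D_v)}{d_v}.$$
The first factor tends to $1$. For $d_v\ge\delta$ we have $W(D_v)\ge W(d_v/\log d_v)=(1-o(1))\log d_v$, uniformly in $v$. ∎

## 6. The Buys–van den Heuvel–Kang conjecture

*Proof of Theorem 3.* Use the closed gas with all activities equal to $\lambda\in(0,1]$. Let $\bar q$ and $\bar\pi$ be the averages of $q_v$ and $\pi_v$ over $v$. Put
$$\rho=\frac{\mathbb E|I|}n=\lambda\bar q,\qquad T=\log\Big(\frac\lambda\rho-\lambda\Big),\qquad\gamma=\frac\lambda{\log(1+\lambda)}.$$
Then $T\ge0$, because $\rho\le\lambda/(1+\lambda)$. Also $1\le\gamma\le1+\lambda/2$. Primes denote derivatives in $\lambda$.

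**Step 1: a differential inequality.** Choose $v$ uniformly and condition on $I\setminus N[v]$. Since $G$ is triangle-free, what remains is the hard-core model on a star with centre $v$ and some number $j\ge0$ of leaves. The conditional probability of $Y_v=0$ is $Q=1/(\lambda+(1+\lambda)^j)$. The conditional probability of $Y_v\le1$ is
$$Q(1+\lambda+\lambda j)=Q\big(1+\lambda+\gamma\log(1/Q-\lambda)\big).$$
The right side is concave in $Q$, with second derivative $-\gamma/(Q(1-\lambda Q)^2)$. Hence $\bar\pi\le\bar q\,(1+\lambda+\gamma T)$. Lemma 5 and Cauchy–Schwarz now give
$$\lambda\rho'=\frac{\operatorname{Var}|I|}n\ge\frac{\lambda\bar q^2}{\bar\pi}\ge\frac{\rho}{1+\lambda+\gamma T}.$$
Since $\lambda T'=1-(1+\lambda e^{-T})\lambda\rho'/\rho$, it follows that
$$\lambda T'\le\frac P{1+\lambda+\gamma T},\qquad\text{where}\quad P=\gamma T+\lambda(1-e^{-T})\ge T.\tag{17}$$

**Step 2: a monotone quantity.** For $x\ge0$ define, with $g(0)=1/2$,
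$$g(x)=\frac12+\frac{1-(1+x)e^{-x}}x,\qquad \Phi(x)=\int_0^xg(s)e^s\,ds=\frac x2+\sum_{k\ge2}\Big(\frac12+\frac1k\Big)\frac{x^k}{k!}.$$
We have $1/2\le g\le5/6$. The upper bound is equivalent to $(1-x/3)e^x\le1+x$. This follows from the Taylor series and the inequality $12x-x^3\le16$:
$$(1-x/3)e^x\le1+\frac{2x}3+\frac{x^2}6-\frac{x^4}{72}\le1+x.$$
Next,
$$(1+T)P-T(1+\lambda+\gamma T)=(\gamma-1)T+\lambda\big(1-(1+T)e^{-T}\big)\le\lambda Tg(T)\le\lambda Pg(T).$$
As $1+T-\lambda g(T)>0$, combining this with (17) gives
$$(1+T-\lambda g(T))\,\lambda T'\le T.$$
This says exactly that $Te^T/\lambda-\Phi(T)$ is nonincreasing on $(0,1]$. As $\lambda\to0$ we have $\rho=\lambda-(d+1)\lambda^2+O(\lambda^3)$. So $T=d\lambda+O(\lambda^2)$, and the monotone quantity tends to $d$. Writing $A=W(\lambda d)$, we conclude that
$$Te^T-\lambda\Phi(T)\le\lambda d=Ae^A.$$
If $T>A$, this implies
$$\lambda\Phi(A)\ge\int_A^T(1+x-\lambda g(x))\,e^x\,dx\ge\Big(A+\frac16\Big)(e^T-e^A).$$
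So, whether or not $T>A$,
$$\frac\lambda\rho=\lambda+e^T\le e^A+\lambda\Big(1+\frac{\Phi(A)}{A+1/6}\Big).\tag{18}$$

**Step 3: comparison with the conjectured bound.** Let $B=W(2\lambda)$. The theorem asserts that
$$\frac\lambda\rho\le\frac{Ae^A-Be^B}{A-B}=e^A+2\lambda\int_0^1e^{x(A-B)}\,dx,$$
where the last expression also covers $A=B$. We have $B\le B_1:=W(2)$, and $5/6<B_1<6/7$. Put $c_k=2\int_0^1x^ke^{-B_1x}\,dx$. By (18), it suffices to prove
$$\Phi(A)\le\Big(A+\frac16\Big)\Big(\sum_{k\ge0}c_k\frac{A^k}{k!}-1\Big).\tag{19}$$
Using $2e^{-B_1}=B_1$, we find
$$c_0=\frac2{B_1}-1\ge\frac43,\qquad c_1=\frac{c_0}{B_1}-1\ge\frac59,\qquad c_k\ge\frac{B_1}{k+1}\ge\frac5{6(k+1)}.$$
So the right side of (19) is at least
$$\Big(A+\frac16\Big)\Big(\frac13+\frac{5A}9\Big)+\frac56\sum_{k\ge3}\frac{A^k}{k!}.$$
The left side is at most $\frac A2+\frac{A^2}2+\frac56\sum_{k\ge3}\frac{A^k}{k!}$. The difference of these two bounds is $(3-4A+3A^2)/54$, which is positive. This proves (19). ∎

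## 7. Clique-free graphs

We combine random sparsification, as in [2], with an entropy bound in the style of Shearer [18]. The additional step is to treat each range of degrees separately, resampling it together with all vertices of large marginal.

*Proof of Theorem 4.* Let $m=\mathbb E|I|$, $\varepsilon=c_0/r$, and $\phi(x)=\log(x+2)/(x+1)$. Since $\phi(x)=\int_0^1dt/(1+t(x+1))$, this function is convex and decreasing. Put $M_j=2^{2^j}$. For $j\ge1$ define
$$S_j=\{v:M_{j-1}\le d_v+2<M_j\},\qquad U_j=S_j\cup\{v:p_v>1/(2M_j)\}.$$
The sets $S_j$ partition $V$.

Fix $j$ and reveal $I\setminus U_j$. Let $A$ be the set of vertices of $S_j$ with no neighbour in $I\setminus U_j$. By the union bound, each $v\in S_j$ lies in $A$ with probability at least $1/2$. Conditionally, $I\cap U_j$ is uniform on the independent sets of an induced subgraph containing $G[A]$. Entropy is subadditive and does not increase under conditioning [3], and a Bernoulli($p$) variable has entropy at most $p\log(e/p)$. Therefore
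$$\mathbb E\log Z_{G[A]}(1)\le\sum_{v\in U_j}p_v\log(e/p_v).\tag{20}$$

For fixed $A$, keep each of its vertices independently with probability $\theta=M_j^{-1/4}$, obtaining a set $B$. Then
$$Z_{G[A]}(1)=\mathbb E\,Z_{G[B]}(1/\theta)\ge\mathbb E\,\theta^{-\alpha(G[B])}.$$
Jensen's inequality, (6), and the convexity and monotonicity of $\phi$ give
$$\log Z_{G[A]}(1)\ge\varepsilon\log(1/\theta)\sum_{v\in A}\theta\,\phi(\theta d_v).$$
For $v\in S_j$ we have $1/\theta\le\sqrt{d_v+2}$, so
$$\theta\,\phi(\theta d_v)=\frac{\log(\theta d_v+2)}{d_v+1/\theta}\ge\frac{\phi(d_v)}4.$$
Combining these bounds with (20),
$$\frac\varepsilon{32}\sum_{v\in S_j}\phi(d_v)\le\sum_{v\in U_j}\frac{p_v\log(e/p_v)}{\log M_j}.$$

Now sum over $j\ge1$, using $\log(2eM_j)\le4\log M_j$. There are two kinds of terms.

- A vertex $v\in S_j$ with $p_v\le1/(2M_j)$ contributes at most $2/M_j\le2/(d_v+2)$ at index $j$.
- For each $v$, the indices $j$ with $p_v>1/(2M_j)$ contribute a geometric series of ratio $1/2$ with first term at most $4p_v$.

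Theorem 1 at $\lambda=1$ gives $\sum_v1/(d_v+2)\le m$. Hence
$$\frac\varepsilon{32}\sum_v\phi(d_v)\le2m+8m,$$
which is the stated bound. ∎
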